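\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{definition-proposition}[theorem]{Definition-Proposition}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\tD}{\widetilde{\mathcal{D}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\ot}{\otimes}
\newcommand{\cab}[1]{^{\langle #1\rangle}}
\newcommand{\detq}{\operatorname{det}_q}
\newcommand{\detb}{\overline{\operatorname{det}}_q}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Hom}{Hom}
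\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}
\title{Flatness of Quantized Multiplicative Quiver Varieties at Every $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jordan showed that the quantized multiplicative quiver variety of a quiver $Q$ and a dimension vector $\dd$ is flat in a formal neighborhood of $q=1$, provided $\dd$ satisfies Crawley-Boevey's flatness condition. Under the same condition, we prove that it is flat over the whole space of parameters $(q,\xi)$, and that its formation commutes with every specialization, including all roots of unity. This settles the problem of flatness over $\CC[q,q^{-1}]$ recorded by Ganev, Jordan and Safronov. The quantum moment map is itself flat, and these results hold over $\ZZ[1/g]$, where $g$ is the greatest common divisor of the entries of $\dd$. We show that the condition is necessary when $\dd$ is indivisible or the expected dimension is at least four. For arbitrary $\dd$, we prove flatness away from an explicit set of resonant parameters.
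\end{abstract}

\section{Introduction}

Let $Q=(V,E)$ be a finite quiver, in which the edge $e$ has tail $\alpha=\alpha(e)$ and head $\beta=\beta(e)$. Fix $\dd:V\to\ZZ_{>0}$, and set
$$\GG=\prod_v GL_{d_v},\qquad N=\sum_v d_v^2,\qquad m=\sum_e d_\alpha d_\beta,\qquad g=\gcd(d_v).$$
An open set $\cX$ of representations of the doubled quiver carries a group-valued moment map $\mu:\cX\to\GG$. Its reductions $\mu^{-1}(\xi)/\!/\GG$ at scalars $\xi=(\xi_v)$ are the multiplicative quiver varieties of Crawley-Boevey and Shaw \cite{CBS}. Jordan \cite{J} quantized both the space and the map:
$$\begin{CD} S @>{\mu_q}>> \cD\\ @V{q=1}VV @VV{q=1}V\\ \cO(\prod_v\Mat_{d_v}) @>{\mu^*}>> \cO(\cX).\end{CD}$$
Here $S$ is a tensor product of reflection equation algebras, with one matrix $L_v$ of generators at each vertex, and $\cD$ is a localized algebra of quantum differential operators. The quantum group $\GG_q$ acts on both. We define them over $\cR=\ZZ[1/g][q^{\pm1}]$.

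The map $\mu_q$ factors through $\overline S=S/(\prod_v\detq L_v-q^{2m})$, by Proposition \ref{det}. Writing $\xi^\gamma=\prod_v\xi_v^{\gamma_v}$, the ring of parameters is therefore
$$K=\cR[\xi_v^{\pm1}:v\in V]\big/(\xi^\dd-q^{2m}).$$
It is an $\overline S$-algebra via $L_v\mapsto\xi_v\cdot1$. The quantized multiplicative quiver variety over a commutative $K$-algebra $\kk$ is
$$\cA_\kk=(\cD\ot_S\kk)^{\GG_q},\qquad \cA=\cA_K,$$
with product induced from $\cD$. If $\kk=\CC$ and $q$ is not a root of unity, this is the algebra $A^\xi_\dd(Q)$ of \cite{J}. At roots of unity the invariants are those of the quantum group with divided powers. At $q=1$ we obtain $\cO(\mu^{-1}(\xi))^\GG$.

Put $p(\gamma)=1+\sum_e\gamma_\alpha\gamma_\beta-\sum_v\gamma_v^2$. Crawley-Boevey's criterion \cite{CB1} for flatness of the additive moment map is:
\begin{equation}\tag{CB}
p(\dd)\geq\sum_ip(\gamma_i)\quad\text{whenever $\dd=\sum_i\gamma_i$ is a sum of positive roots.}
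\end{equation}
The main theorem of \cite{J} says that, under (CB), the reduction is flat over $\CC[[\hbar]]$, where $q=e^\hbar$. Such a statement cannot detect torsion at any other value of $q$. Ganev, Jordan and Safronov \cite[\S1.2]{GJS} record flatness over $\CC[q,q^{-1}]$ as unsettled.

\subsection{Outline of results}

\begin{theorem}\label{main} Assume {\rm(CB)}. Then:
\begin{enumerate}
\item The quantum moment map makes $\cD$ a flat right $\overline S$-module.
\item The algebra $\cA$ is flat over $K$.
\item For every commutative $K$-algebra $\kk$, the natural map $\cA\ot_K\kk\to\cA_\kk$ is an isomorphism.
\end{enumerate}
\end{theorem}

In particular, for any units $\xi_v\in\CC[q^{\pm1}]$ with $\xi^\dd=q^{2m}$, the reduction is flat over $\CC[q^{\pm1}]$, and its fiber at each $q_0\in\CC^\times$ is the reduction performed at $q_0$. The theorem covers the Calogero--Moser quivers. It also covers one vertex with $h\geq2$ loops, which gives the quantized $GL_n$-character varieties of a closed surface of genus $h$, twisted or not.

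The second theorem describes what happens without (CB).

\begin{theorem}\label{second} Let $Q$ and $\dd$ be arbitrary.
\begin{enumerate}
\item Suppose $g=1$ or $p(\dd)\geq2$. If $\cA\ot_\ZZ\CC$ is flat over $K\ot_\ZZ\CC$, then {\rm(CB)} holds.
\item Let $(q,\xi):K\to\CC$ be a point, with kernel $\mathfrak p$. Suppose the inequality in {\rm(CB)} holds for those decompositions in which every $\xi^{\gamma_i}$ has a positive power in $q^\ZZ$. Then parts {\rm(2)} and {\rm(3)} of Theorem \ref{main} hold over $K_{\mathfrak p}$.
\end{enumerate}
\end{theorem}

The proof uses the fact that $q$ is a root of unity at every closed point of $\operatorname{Spec}\cR$. In Section \ref{prelim} we bound the fibers of $\mu$ in every characteristic. In Sections \ref{construction} and \ref{moment} we set up $\cD$ and $\mu_q$ over $\cR$. In Section \ref{frob} we show that, at roots of unity, $\mu_q$ restricts to $\mu^*$ on large commutative subalgebras. In Section \ref{flat} we deduce flatness of $\mu_q$ over finite fields, and pass to all other points by generic freeness. Taking invariants is not exact at roots of unity, so Section \ref{reduction} proves the required vanishing of cohomology. Section \ref{necessity} proves Theorem \ref{second}(1).

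The closest earlier work is \cite{GJS}. It constructs the Frobenius subalgebra and its moment map over $\CC$ at roots of unity of odd order, and uses good filtrations of $\cD$. Section \ref{frob} and Lemma \ref{acyclic} extend these ingredients to the generality needed here. The use of Frobenius centers in Hamiltonian reduction goes back to \cite{BFG,VV}; for punctured surfaces see also \cite{BFR}. For the framed Jordan quiver, the reduction has been identified with a spherical double affine Hecke algebra at roots of unity of large order \cite{VV}, in rank two \cite{BJ}, and at generic parameters \cite{W1}. Cyclic quivers are treated in \cite{W2}. For additive analogs of Theorem \ref{main}, see \cite{Ho} and \cite[\S3]{BF}.

\subsection{Future directions}

We do not treat characteristics dividing $g$, and we do not decide whether $\cA$ is projective over $K$. Necessity is not addressed when $g>1$ and $p(\dd)\leq1$. We expect that in Theorem \ref{second}(2) only decompositions with all $\xi^{\gamma_i}\in q^{2\ZZ}$ matter, but our method does not give this. Theorem \ref{main} should also help in extending the isomorphisms of \cite{W1,W2} to special parameters.

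\section{Preliminaries}\label{prelim}

In this section $\kk$ is an algebraically closed field of any characteristic.

\subsection{Multiplicative preprojective algebras}

A point of $\cX$ consists of matrices $A_e$ of size $d_\alpha\times d_\beta$ and $D_e$ of size $d_\beta\times d_\alpha$. We require $1+D_eA_e$ to be invertible if $e$ is not a loop, and $A_e,D_e$ to be invertible if $e$ is a loop. Number the edges $1,\dots,|E|$, and put
\begin{equation}\label{edgemaps}
\begin{aligned}
&M^e_\beta=1+D_eA_e,\quad M^e_\alpha=(1+A_eD_e)^{-1}&&(\alpha\neq\beta),\\
&M^e_\alpha=D_eA_e^{-1}D_e^{-1}A_e&&(\alpha=\beta).
\end{aligned}
\end{equation}
At all other vertices put $M^e_v=1$. The components of $\mu$ are $M_v=M_v^1M_v^2\cdots M_v^{|E|}$. They satisfy $\prod_v\det M_v=1$.

The multiplicative preprojective algebra $\Lambda^\xi$ is defined by the relation $\prod(1+aa^*)(1+a^*a)^{-1}=\xi$. Take $a=D_e$, with $a^*=A_e$ for a non-loop and $a^*=A_e^{-1}-D_e^{-1}$ for a loop. This identifies $\mu^{-1}(\xi)$ with an open subset of $\Rep(\Lambda^\xi,\dd)$.

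Let $(\,,)$ be the symmetric form with $(\gamma,\gamma)=2-2p(\gamma)$. We write $\hom$ and $\operatorname{ext}$ for the dimensions of $\Hom$ and $\Ext^1$.

\begin{theorem}[{\cite[Lemma 1.5, Theorems 1.6, 1.8, 1.10, 1.11]{CBS}}]\label{CBS}\leavevmode
\begin{enumerate}
\item For finite dimensional $\Lambda^\xi$-modules,
$$\operatorname{ext}(P,P')=\hom(P,P')+\hom(P',P)-(\underline\dim P,\underline\dim P').$$
\item If there is a simple module of dimension $\gamma$, then $\gamma$ is a positive root, $\xi^\gamma=1$, and such modules form a family of dimension $2p(\gamma)$ up to isomorphism.
\item Let $\operatorname{char}\kk=0$. Suppose $p(\gamma)>\sum p(\gamma_i)$ for every nontrivial decomposition of $\gamma$ into positive roots with $\xi^{\gamma_i}=1$. Then simple modules are dense in $\Rep(\Lambda^\xi,\gamma)$.
\end{enumerate}
\end{theorem}

The next bound is proved in \cite[\S7]{CBS} in characteristic zero, by the method of \cite[\S6]{CB2}. We repeat that argument, since we need every characteristic.

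\begin{proposition}\label{central}
We have $\dim\Rep(\Lambda^\xi,\dd)\leq N-1+p(\dd)+\max\sum_ip(\gamma_i)$, where the maximum is over decompositions of $\dd$ into positive roots with $\xi^{\gamma_i}=1$.
\end{proposition}

\begin{proof}
Fix a semisimplification, with distinct simple constituents $U_i$ of dimensions $\gamma_i$. A module $P$ with this semisimplification has a filtration $0=P_0\subset\dots\subset P_h=P$ such that
$$P_s/P_{s-1}\cong U_{i_s}^{c_s},\qquad c_s=\hom(P_s,U_{i_s})>0.$$
Fix one of the finitely many possible sequences $(i_s,c_s)$. Let $c'_s=c_{s'}$ for the last $s'<s$ with $i_{s'}=i_s$, except that $c'_s=0$ if there is no such $s'$ or if $p(\gamma_{i_s})=0$. Then $\hom(P_{s-1},U_{i_s})\leq c_s'$. Indeed, restriction of homomorphisms to $P_{s'}$ is injective, and when $p(\gamma_{i_s})=0$ we may use $\operatorname{ext}(U_{i_s},U_{i_s})=0$.

Let $Y_s$ be the set of representations that occur as $P_s$, and let $\gamma$ be their dimension vector. Put $f_s=\dim Y_s-\gamma\cdot\gamma+1-p(\gamma)$, so $f_0=0$. Write $P_s$ in block triangular form, with diagonal blocks $P'\cong P_{s-1}$ and $P''\cong U_{i_s}^{c_s}$ of dimensions $\gamma',\gamma''$. The choice of subspace contributes $\gamma'\cdot\gamma''$ parameters, and the block $P''$ contributes $\gamma''\cdot\gamma''-c_s^2$. The off-diagonal block contributes
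$$\gamma'\cdot\gamma''+\operatorname{ext}(P'',P')-\hom(P'',P')\leq\gamma'\cdot\gamma''+c_sc_s'-(\gamma',\gamma'').$$
Hence $f_s\leq f_{s-1}+c_sc_s'-c_s^2p(\gamma_{i_s})$.

Summing over the steps with $i_s=i$, we have $\sum c_sc'_s\leq\sum c_s^2-1$. It follows that $f_h\leq-\sum_ip(\gamma_i)$. Varying the $U_i$ adds at most $2\sum_ip(\gamma_i)$ parameters. Since $p\geq0$ on roots, the bound follows.
\end{proof}

\subsection{The non-central fibers}

\begin{proposition}\label{fibers}
Under {\rm(CB)}, every fiber of $\mu$ has dimension at most $N-1+2p(\dd)=2m-N+1$.
\end{proposition}

\begin{proof}
Let $c\in\GG$ have conjugacy class $O$. As in \cite{CBS}, we encode $O$ by attaching a leg to each vertex $v$. List the column lengths of the Jordan diagrams of $c_v^{-1}$ in non-increasing order as $\lambda_v=(\lambda_1,\dots,\lambda_s)$, with corresponding eigenvalues $\zeta_1,\dots,\zeta_s$. Put $U_j=\operatorname{im}\prod_{i\leq j}(c_v^{-1}-\zeta_i)$. Then $\dim U_{j-1}/U_j=\lambda_j$. Moreover $\dim O=2\sum_ve_2(\lambda_v)$, where $e_2$ is the second elementary symmetric function.

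The inclusions $U_j\to U_{j-1}$ and the maps $\zeta_j^{-1}c_v^{-1}-1:U_{j-1}\to U_j$ form a representation of a doubled leg. Thus a point of $\mu^{-1}(O)$, together with bases of the spaces $U_j$ for $j\geq1$, gives a point of $\Rep(\Lambda^{\xi'},\dd')$ for the enlarged quiver $Q'$ and a fixed $\xi'$. This assignment is injective.

For a vector $\gamma'$ on $Q'$, let $\gamma$ be its restriction to $Q$. Let $\lambda_v(\gamma')$ be its sequence of successive differences along the leg at $v$, with a final zero appended to the leg. Then
\begin{equation}\label{legs}p(\gamma')=p(\gamma)+\sum_ve_2(\lambda_v(\gamma')).\end{equation}
In particular $2p(\dd')=2p(\dd)+\dim O$. By Proposition \ref{central}, it suffices to prove (CB) for $\dd'$.

Let $\dd'=\sum\gamma'_i$ be a sum of positive roots. Roots supported away from $Q$ have $p=0$, and we discard them. For each remaining root the entries of $\lambda_v(\gamma_i')$ are nonnegative: reflections along the leg permute these entries and keep the root positive, and the last entry is a coordinate. Let $\lambda''_v$ be the sum of these sequences. It has the same total as the partition $\lambda_v$, and its partial sums are at least as large. Therefore
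$$\sum_ie_2(\lambda_v(\gamma'_i))\leq e_2(\lambda''_v)\leq e_2(\lambda_v).$$
Finally, (CB) implies the same inequality for decompositions into arbitrary nonzero vectors of $\ZZ_{\geq0}^V$ \cite[Theorem 1.1]{CB1}. So $\sum p(\gamma_i)\leq p(\dd)$, and \eqref{legs} finishes the proof.
\end{proof}

\section{Construction of $\cD$ over $\cR$}\label{construction}

\subsection{Matrix notation and defining relations}

Put $t=q-q^{-1}$, and let $W_v=\cR^{d_v}$ have basis $(w_i)$. On $W_v\ot W_v$ define
\begin{equation}\label{sigma}
\begin{aligned}
\sigma(w_i\ot w_j)&=q^{\delta_{ij}}w_j\ot w_i+t\,[i<j]\,w_i\ot w_j,\\
\sigma^{-1}(w_i\ot w_j)&=q^{-\delta_{ij}}w_j\ot w_i-t\,[i>j]\,w_i\ot w_j,
\end{aligned}
\end{equation}
where a bracket is $1$ if the inequality holds and $0$ otherwise. Thus $\sigma^2=1+t\sigma$. On $W_u\ot W_v$ with $u\neq v$, let $\sigma$ be the flip.

Let $H=\bigotimes_v\cO_q(GL_{d_v})$ be the corresponding FRT Hopf algebra, with coaction $w_j\mapsto\sum w_i\ot h^i_j$. Representations of $\GG_q$ are $H$-comodules, and $\sigma$ extends to their braiding. They are graded by the weight lattice $\Lambda=\bigoplus_v\ZZ^{d_v}$, on which we use the dot product.

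A \emph{matrix} over an algebra $B$ is a right $B$-linear map $X:W_u\ot B\to W_v\ot B$. Its entries are given by $Xw_j=\sum w_i\ot x^i_j$. We call it \emph{square} if $u=v$. In a product $W_{v_r}\ot\dots\ot W_{v_1}\ot B$, a matrix always acts on $W_{v_1}\ot B$, and $\sigma_i$ acts on the factors numbered $i+1$ and $i$. We write $\sigma=\sigma_1$. The $\sigma_i$ satisfy the braid relations, and commute with matrices when $i\geq2$.

\begin{definition}
The algebra $\cD^+$ is generated by the entries $a^i_j$ and $\partial^i_j$ of matrices $A_e$ from $\beta(e)$ to $\alpha(e)$, and $D_e$ from $\alpha(e)$ to $\beta(e)$. The relations are
\begin{align}
\sigma X\sigma X&=X\sigma X\sigma\qquad(X=A_e,D_e),\tag{R1}\\
A_e\sigma D_e&=\begin{cases}\sigma D_e\sigma^{-1}A_e\sigma-t&\text{if $e$ is not a loop},\\ \sigma D_e\sigma A_e\sigma&\text{if $e$ is a loop},\end{cases}\tag{R2}\\
Y\sigma X&=\sigma X\sigma^{-1}Y\sigma\qquad(X=A_e,D_e;\ Y=A_f,D_f;\ e<f).\tag{R3}
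\end{align}
The algebra $S$ is generated by the entries of square matrices $L_v$ satisfying (R1), where entries at distinct vertices commute. Both are comodule algebras, in such a way that the generating matrices are equivariant.
\end{definition}

After multiplication by flips, these are the relations of \cite[\S\S4.4--4.5]{J}, with $D_e$ rescaled by $t$ for non-loops. The rescaling changes nothing when $q\neq\pm1$, and makes the algebra commutative at $q=1$. A matrix satisfying (R1) will be called an \emph{RE matrix}.

For a non-loop, (R1) and (R2) are preserved by the substitution
\begin{equation}\label{sym}
A\leftrightarrow D,\qquad q\mapsto q^{-1},\qquad\sigma\mapsto\sigma^{-1}.
\end{equation}
By \eqref{sigma}, $\sigma^{-1}$ is the operator $\sigma$ for $q^{-1}$, with the order of the basis reversed. So every statement about such an edge has a counterpart under \eqref{sym}.

\subsection{A filtration}

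\begin{lemma}\label{weights}
The generators of $\cD^+$ can be given positive integer degrees such that any two satisfy $yx=q^cxy+(\text{words of smaller degree})$, with $c\in\ZZ$. The same holds for $S$.
\end{lemma}

\begin{proof}
Expand the relations by \eqref{sigma}. The flip terms give $q$-commutation relations. Call the other quadratic terms corrections, and put $h(x^i_j)=j-i$. Every correction preserves the sum of $h$ over its two letters.

Relations (R2) and (R3) have the form $Y\sigma X=\sigma X\sigma^{\pm1}Y\sigma+\text{const}$. A correction from an outer $\sigma$ raises $h(y)$ and preserves the sum of the four indices. In (R3), and in (R2) for a non-loop, a correction from a middle $\sigma^{\pm1}$ also raises $h(y)$. In (R1) and (R2) for a loop, a correction from a middle $\sigma$ raises the sum of the four indices.

It remains to consider the outer $\sigma$ in (R1). Take the entry relating $x^i_k$ and $x^j_l$, where $(i,k)>(j,l)$ lexicographically. There is a correction only if $i>j$ and $k<l$, and it is a multiple of $x^j_kx^i_l$.

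Now assign to an entry $x^i_j$ of $X\in\{A_e,D_e\}$ the vector
$$\big(1,\ \ e(i-j),\ \ -[\text{$e$ is a loop}](i+j),\ \ [X=A_e](i-j),\ \ -ij\big).$$
All corrections and constants are then lexicographically smaller than the main terms. A combination of the five coordinates with rapidly decreasing positive coefficients gives the degrees. For $S$, treat each $L_v$ as a loop matrix.
\end{proof}

It follows that ordered monomials span $\cD^+$ and $S$ over $\cR$. They are linearly independent by Jordan's PBW theorem \cite[Theorem 5.3]{J}, applied at a transcendental $q$. So both algebras are free over $\cR$, and their associated graded algebras are quantum affine spaces. In particular, over any field $\kk$, the algebra $S_\kk$ is noetherian of global dimension at most $N$.

\subsection{Tensor powers of matrices}

Put $s_r=\sigma_1\cdots\sigma_r$ and $s'_r=\sigma_r\cdots\sigma_1$. Define $X\cab r:W_u^{\ot r}\ot B\to W_v^{\ot r}\ot B$ by $X\cab1=X$ and
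\begin{equation}\label{rec}X\cab{r+1}=X\cab rs'_rX=Xs_rX\cab r.\end{equation}
The two expressions agree by induction, since $\sigma_r$ commutes with $X\cab{r-1}$. Call $(X,Y)$ an \emph{$\varepsilon$-pair}, for $\varepsilon=\pm1$, if $Y\sigma X=\sigma X\sigma^\varepsilon Y\sigma$. The following are forms of the usual fusion rules for reflection equation algebras.

\begin{lemma}\label{cable}\leavevmode
\begin{enumerate}
\item If $X$ is an RE matrix, then $X\cab r\sigma_i=\sigma_{r-i}X\cab r$ for $0<i<r$.
\item If $\sigma M\sigma$ commutes with $X$, so does $s_rM\cab rs_r'$.
\item If $(X,Y)$ is an $\varepsilon$-pair, then
$$Ys_rX\cab r=s_rX\cab r\sigma_r^\varepsilon\cdots\sigma_1^\varepsilon Ys_r,\qquad Y\cab rs_r'X=s_r'X\sigma_1^\varepsilon\cdots\sigma_r^\varepsilon Y\cab rs_r'.$$
\item If $(X,Y)$ is an $\varepsilon$-pair of square matrices at one vertex, then $(XY)\cab r=X\cab rb_rY\cab r$, where $b_r$ is a product of $\binom r2$ factors $\sigma_i^\varepsilon$ with $i<r$.
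\end{enumerate}
\end{lemma}

\begin{proof}
Each part is an induction on $r$. We use $s_rX\cab r=s_{r-1}X\cab{r-1}s_r'X$, and the identities
\begin{equation}\label{shift}\sigma_i\,s_r'X=s'_rX\,\sigma_{i+1},\qquad Xs_r\,\sigma_i=\sigma_{i+1}\,Xs_r\qquad(0<i<r).\end{equation}

In (1), the case $r=2$ is (R1). For larger $r$, apply \eqref{shift} to the first expression in \eqref{rec} if $i\geq2$, and to the second if $i=1$. Part (2) follows from
$$s_rM\cab rs_r'=(s_{r-1}M\cab{r-1}s'_{r-1})\,\sigma_r\cdots\sigma_2\,(\sigma M\sigma).$$

For (3), the braid identity $s_{r-1}s_r'=\sigma_r\cdots\sigma_2\sigma_1\sigma_2\cdots\sigma_r$ gives $Ys_{r-1}s_r'X=s_r'X\sigma^\varepsilon Ys_r$. By induction,
$$Ys_rX\cab r=s_{r-1}X\cab{r-1}\sigma_{r-1}^\varepsilon\cdots\sigma_1^\varepsilon\; s_r'X\sigma^\varepsilon Ys_r.$$
Moving $s_r'X$ to the left by \eqref{shift} gives the first formula. The second follows by reversing all words and exchanging $X$ with $Y$.

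For (4), part (3) gives
$$(XY)\cab{r+1}=XYs_rX\cab rb_rY\cab r=X\cab{r+1}\sigma_r^\varepsilon\cdots\sigma_1^\varepsilon\, Ys_rb_rY\cab r.$$
Now move $b_r$ past $Ys_r$ by \eqref{shift}.
\end{proof}

In $X\cab r$, each crossing involves one strand that has passed through $X$ and one that has not. The second term of $\sigma$ in \eqref{sigma} lowers the index of the former and raises that of the latter. This gives a triangularity property.

\medskip\noindent
(T) The entry of $X\cab r$ with input indices $j_s$ and output indices $i_s$, matched along strands, is a power of $q$ times the word $\prod_sx^{i_s}_{j_s}$, plus a combination of other words $\prod_s x^{i'_s}_{j'_s}$ with all $i_s'\geq i_s$ and $j_s'\geq j_s$. There are no other words if $X$ is not square.

\subsection{Determinants and localization}

Let $n=d_v$, and let $\omega\in W_v^{\ot n}$ be the $q$-antisymmetric tensor. It spans the common kernel of the $\sigma_i+q^{-1}$, and it braids with $W_v$ by $q$ times the flip. For a square RE matrix at $v$ over a torsion-free $\cR$-algebra, Lemma \ref{cable}(1) lets us define
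$$X\cab n\omega=(-q)^{-\binom n2}\,\omega\ot\detq X.$$
Thus $\detq1=1$. The two expressions in \eqref{rec} give the usual Laplace expansions, so $X$ is invertible if $\detq X$ is. Lemma \ref{cable}(2) shows that $\detq X$ commutes with the entries of $X$. For an $\varepsilon$-pair of RE matrices, Lemma \ref{cable}(4) shows that $XY$ is an RE matrix and that
\begin{equation}\label{detmult}\detq(XY)=q^{-(1+\varepsilon)\binom n2}\detq X\,\detq Y.\end{equation}
We write $\detb$ for the same construction with $\sigma^{-1}$ and $q^{-1}$. By \eqref{rec}, $\detq(X^{-1})=(\detb X)^{-1}$.

As in \cite[\S\S6--7]{J}, the algebra $\cD$ is obtained from $\cD^+$ by inverting $\detq A_e$ and $\detq D_e$ for loops, and $\detq(1+D_eA_e)$ and $\detb(1+A_eD_e)$ for non-loops. These elements are invariant. They commute with each generator up to a power of $q$, by Lemma \ref{cable}(2),(3) and the computations in Section \ref{nonloop}. Thus $\cD=\bigcup_j\Theta^{-j}\cD^+$, where $\Theta$ is their product, and $\cD$ is flat over $\cR$.

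\begin{lemma}\label{generic}
Let $B$ be a commutative noetherian domain over $\cR$. The algebras $S_B$ and $\cD_B[z^{\pm1}]$ are noetherian. A finitely generated module over either becomes free over $B[1/b]$ after inverting some $b\neq0$.
\end{lemma}

\begin{proof}
This is the standard generic freeness argument. Adjoin $\Theta^{-1}$ and $z^{\pm1}$ as generators of degree one. By Lemma \ref{weights}, the associated graded algebra is a quotient of a quantum affine space over $B$, so it is noetherian.

It suffices to treat a cyclic graded module over the quantum affine space. Filter it by a monomial order. The factors are the $B/J_x$, where $J_x$ is the ideal of leading coefficients of relations with leading monomial $x$. These ideals increase under divisibility of monomials. By Dickson's lemma, one element $b\neq0$ lies in every nonzero $J_x$.
\end{proof}

\section{The quantum moment map and its determinant}\label{moment}

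Define $M^e_v$ and $M_v$ over $\cD$ by the formulas of Section \ref{prelim}. Jordan's moment map condition says that $\sigma M^e_v\sigma$ commutes with $A_e$ and $D_e$. It implies that $M^e_v$ is an RE matrix. We check the condition in our notation, and compute determinants.

\subsection{When $e$ is not a loop}\label{nonloop}

Let $M=1+DA$. By (R1), (R2) and the quadratic relation for $\sigma$,
\begin{align*}
A\sigma M\sigma&=A\sigma^2-tA\sigma+\sigma D\sigma^{-1}A\sigma A\sigma=A+\sigma DA\sigma A=\sigma M\sigma A,\\
\sigma M\sigma D&=\sigma^2D-t\sigma D+\sigma D\sigma D\sigma^{-1}A\sigma=D+D\sigma DA\sigma=D\sigma M\sigma.
\end{align*}
By \eqref{sym}, $\sigma^{-1}(1+AD)\sigma^{-1}$ also commutes with $A$ and $D$. Its inverse is $\sigma M^e_\alpha\sigma$.

In coordinates, (R2) reads
\begin{equation}\label{coords}
q^{-\delta_{kl}}\partial^i_ka^l_j-q^{\delta_{ij}}a^l_j\partial^i_k=t\Big(\delta_{kl}\delta_{ij}+\delta_{kl}\sum_{r<k}\partial^i_ra^r_j+\delta_{ij}\sum_{r>j}a^l_r\partial^r_k\Big).
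\end{equation}
Let $n=d_\beta$, $x_k=a^k_n$, $y_k=\partial^n_k$ and $c_k=1+\sum_{r\leq k}y_rx_r$. Then $c_{d_\alpha}$ is the $(n,n)$ entry of $M$. For $k<l$, (R1) gives $x_lx_k=qx_kx_l$ and $y_ky_l=qy_ly_k$. For $k\neq l$, \eqref{coords} gives $y_kx_l=qx_ly_k$. Hence $c_{k-1}$ commutes with $x_k$ and $y_k$, and \eqref{coords} yields
\begin{equation}\label{weyl}c_k=c_{k-1}+y_kx_k=q^2(c_{k-1}+x_ky_k),\qquad c_kx_k=q^2x_kc_k.\end{equation}

\begin{lemma}\label{detnonloop}
We have $\detq(1+DA)=q^{2d_\alpha d_\beta}\,\detb(1+AD)$.
\end{lemma}

\begin{proof}
Let $P$ be the quotient of the edge algebra by the left ideal generated by the $\partial^i_k$. This module is faithful. Indeed, by \eqref{coords} the ordered monomials in the $a^l_j$ and $\partial^i_k/t$ act on $P$, and at $q=1$ they become linearly independent differential operators.

By Lemma \ref{cable}(2), each of the two determinants $\delta$ satisfies $\delta a^l_j=q^2a^l_j\delta$. So it suffices to compare them on $1\in P$. On $W_\alpha\ot1$, the matrix $1+AD$ is the identity. On $W_\beta\ot1$, the matrix $1+DA$ is a scalar by equivariance, and this scalar is $q^{2d_\alpha}$ by \eqref{weyl}.
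\end{proof}

\subsection{When $e$ is a loop}

Let $n=d_\alpha$, $F=DA^{-1}D^{-1}$ and $M=FA$. We claim that
\begin{equation}\label{F}A\sigma F=\sigma F\sigma^{-1}A\sigma,\qquad D\sigma F=\sigma F\sigma D\sigma.\end{equation}
For the first identity, (R2) gives $\sigma^{-1}A\sigma=D(\sigma A\sigma)D^{-1}$, which commutes with $F$ by (R1). For the second,
$$\sigma^{-1}D\sigma F=D\sigma D\sigma^{-1}A^{-1}D^{-1}=DA^{-1}\sigma D\sigma D^{-1}=F\sigma D\sigma.$$
Multiplying \eqref{F} on the right by $A\sigma$ and using (R1) and (R2) gives the moment map condition.

We have also obtained three $\varepsilon$-pairs:
\begin{equation}\label{pairs}(X,Y;\varepsilon)=(D,A;+1),\quad(F,DA;+1),\quad(F,A;-1).\end{equation}
Their products are $DA$, $D$ and $M$. By Lemma \ref{cable}(4) with $r=2$, first $DA$ and then $F$ is an RE matrix. Lemma \ref{cable}(3) gives $\detq A\,\detq D=q^{2n}\detq D\,\detq A$, while \eqref{detmult} gives
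$$\detq D=q^{-2n(n-1)}\detq F\,\detq D\,\detq A.$$
Therefore $\detq M=\detq F\,\detq A=q^{2n^2}$.

\subsection{The moment map for $Q$}

\begin{proposition}\label{det}
The assignment $L_v\mapsto M_v$ defines an equivariant homomorphism $\mu_q:S\to\cD$, and $\prod_v\detq M_v=q^{2m}$.
\end{proposition}

\begin{proof}
For any edge $f$,
$$\sigma M_v\sigma=\prod_{e<f}(\sigma M_v^e\sigma^{-1})\cdot\sigma M^f_v\sigma\cdot\prod_{e>f}(\sigma^{-1}M^e_v\sigma).$$
Each factor commutes with $A_f$ and $D_f$, by (R3) and the preceding computations. So $\sigma M_v\sigma$ commutes with every $M_u$, which gives the relations of $S$. By (R3), $(M_v^1\cdots M_v^{e-1},M^e_v)$ is a $(-1)$-pair. The determinant formula now follows from \eqref{detmult} and the formulas for single edges.
\end{proof}

\section{The quantum Frobenius}\label{frob}

In this section $\kk$ is algebraically closed, $q^2\in\kk$ has finite order $\ell$, and $q^{\ell^2}=1$. We will remove the last assumption by replacing $q$ with $-q$. If $\ell=1$, put $\Fr X=X$; all the results below are then clear. So let $\ell\geq2$.

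\subsection{The Frobenius of a matrix}

For $W=W_v$, let $\Sym^\ell W=W^{\ot\ell}/\sum_i\operatorname{im}(\sigma_i-q)$. Let $W^{[\ell]}\subset\Sym^\ell W$ be the span of the $w_i^\ell$.

\begin{definition-proposition}
For an RE matrix $X$, the map $X\cab\ell$ induces a map $W_u^{[\ell]}\ot B\to W_v^{[\ell]}\ot B$. We denote its matrix by $\Fr X$, after dividing by $q^{\binom\ell2}$ if $X$ is square.
\end{definition-proposition}

\begin{proof}
The element $\sum_{j=0}^{\ell-1}q^js_j$ induces the comultiplication $\Sym^\ell W\to\Sym^{\ell-1}W\ot W$. It sends $w^a=w_n^{a_n}\cdots w_1^{a_1}$ to
$$\sum_jq^{a_1+\dots+a_{j-1}}(1+q^2+\dots+q^{2a_j-2})\,w^{a-e_j}\ot w_j.$$
So its kernel is $W^{[\ell]}$. Consequently any map commuting with all the $\sigma_i$ induces a map on $W^{[\ell]}$. By Lemma \ref{cable}(1), this applies to the product of $X\cab\ell$ with the half twist. The half twist is a scalar on $\Sym^\ell W$.
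\end{proof}

The same argument shows that $\Fr X$ is invertible when $X$ is. For an $\varepsilon$-pair of square RE matrices, Lemma \ref{cable}(4) gives
\begin{equation}\label{frmult}\Fr(XY)=q^{(1+\varepsilon)\binom\ell2}\Fr X\,\Fr Y.\end{equation}

The weights of $W^{[\ell]}\ot W$ are distinct. So by \eqref{sigma}, the braidings between $W^{[\ell]}$ and $W$, and their inverses, exchange $w_i^\ell$ and $w_j$ with the factor $q^{\ell\delta_{ij}}=\pm1$. Since $q^{\ell^2}=1$, the braiding on $W^{[\ell]}\ot W^{[\ell]}$ is the flip. The matrix coefficients $(h^i_j)^\ell$ of $W^{[\ell]}$ therefore commute. They are algebraically independent by the PBW theorem, so $\GG_q$ acts on $W_v^{[\ell]}$ through the ordinary group $GL_{d_v}$.

\begin{proposition}\label{center}
Let $z$ be an entry of $\Fr A_e$ or $\Fr D_e$, of weight $\ell\lambda$, and let $y\in\cD^+_\kk$ have weight $\nu$. Then $zy=q^{\ell\lambda\cdot\nu}yz$. These entries freely generate a polynomial ring $Z^+$, over which $\cD^+_\kk$ is finite and free on either side. The same statements hold for the entries of the $\Fr L_v$ in $S_\kk$.
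\end{proposition}

\begin{proof}
We may take $y$ to be a generator. Suppose first that the two matrices involved are related by a homogeneous relation. Then the claim is Lemma \ref{cable}(2) or (3) with $r=\ell$, since all the braidings there become signed flips.

The remaining case is (R2) for a non-loop. Let $U$ be the span of the entries of $\Fr A$, which are the $(a^l_j)^\ell$ by (T). Let $U'$ be the span of the entries of $D$. The braiding on $U\ot U'$ is the signed flip, so $z\ot y\mapsto zy-q^{\ell\lambda\cdot\nu}yz$ is equivariant. The elements $z$ for which it kills $z\ot U'$ form a subrepresentation of the simple representation $U$.

It therefore suffices to treat $z=x_1^\ell$, where $x_1=a^1_n$ and $n=d_\beta$. By \eqref{coords},
$$\partial^i_kx_1=q^{\delta_{k1}+\delta_{in}}x_1\partial^i_k+qt\,\delta_{k1}\delta_{in}.$$
The claim for $x_1^\ell$ follows, since $1+q^2+\dots+q^{2\ell-2}=0$. The case of $\Fr D$ follows by \eqref{sym}.

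As $q^{\ell^2}=1$, the algebra $Z^+$ is commutative. By (T), the leading term of $(\Fr X)^i_j$ for the filtration of Lemma \ref{weights} is a nonzero multiple of $(x^i_j)^\ell$. Indeed, the other words have the same length and weight, and a larger index sum. So the entries are algebraically independent, and the ordered monomials with exponents less than $\ell$ form a basis over $Z^+$. The proof for $S_\kk$ is the same.
\end{proof}

\subsection{The Frobenius of the moment map}

Identify $Z^+$ with the ring of functions on representations of the doubled quiver, as follows. The classical matrix $A_e$ is $\Fr A_e$. The classical matrix $D_e$ is $\Fr D_e$ for a loop, and $(-1)^{\ell-1}\Fr D_e$ for a non-loop.

\begin{proposition}\label{frmoment}
This identification extends to a homomorphism $\kk[\cX]\to\cD_\kk$, which makes $\cD_\kk$ a flat right module. It sends the components of the classical moment map to the matrices $\Fr M_v$.
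\end{proposition}

\begin{proof}
Let $e$ be a non-loop. By \eqref{weyl},
$$y_k^\ell x_k^\ell=\prod_{j=0}^{\ell-1}(q^{2j}c_k-c_{k-1})=(-1)^{\ell-1}(c_k^\ell-c_{k-1}^\ell).$$
By (T), the $(n,n)$ entry of $\Fr(1+DA)$ is $c_{d_\alpha}^\ell$. Summing over $k$, we see that
$$\Fr(1+DA)=1+(-1)^{\ell-1}\Fr D\,\Fr A$$
holds in the $(n,n)$ entry. Both sides are equivariant, and the conjugates of the matrix unit $E_{nn}$ span $\Mat_n(\kk)$. So the identity holds in every entry. Applying \eqref{sym} and inverting gives $\Fr M^e_\alpha=(1+(-1)^{\ell-1}\Fr A\,\Fr D)^{-1}$.

For a loop, apply \eqref{frmult} to the pairs \eqref{pairs}. Since $q^{4\binom\ell2}=1$, we obtain
$$\Fr D=\Fr F\,\Fr D\,\Fr A,\qquad \Fr M^e_\alpha=\Fr F\,\Fr A.$$
This is the classical formula \eqref{edgemaps}. Also $\Fr M_v=\prod_e\Fr M^e_v$, by \eqref{frmult}.

The matrices required to be invertible on $\cX$ are thus invertible over $\cD_\kk$. The entries of their inverses commute with $Z^+$, and hence with each other. So their ordinary determinants are invertible in $\cD_\kk$, and the homomorphism extends. Finally, $\cD_\kk=\bigcup_j\Theta^{-j}\cD^+_\kk$ is flat over $Z^+$, and therefore over its localization $\kk[\cX]$.
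\end{proof}

\section{Flatness of the quantum moment map}\label{flat}

We remove the determinant constraint by adding a variable. Choose integers $n_v$ with $\sum n_vd_v=g$. Make $\tD=\cD[z^{\pm1}]$ a right $S$-module by $L_v\mapsto z^{n_v}M_v$, and put
$$T_i(U)=\Tor_i^S(\tD,U).$$
Both $S$ and $\tD$ are flat over $\cR$. So for a module over $S_B$, we may compute $T_i$ after base change to $B$.

By Proposition \ref{det}, $\tD\ot_S\overline S=\cD[z]/(z^g-1)$. Since $g$ is invertible, this has $\cD$ as a direct factor. Thus, for $\overline S$-modules $U$,
\begin{equation}\label{summand}\cD\ot_SU\ \text{ is a natural direct summand of }\ \tD\ot_SU.\end{equation}

\subsection{Finite fields}

Keep for a moment the assumptions of Section \ref{frob}. Let $C\subset S_\kk$ be generated by the diagonal entries of the $\Fr L_v$ and the squares of their other entries. By Proposition \ref{center}, $C$ is a central polynomial ring on $N$ homogeneous generators, and $S_\kk$ is finite and free over it. The next lemma is a form of the principle that maximal Cohen--Macaulay modules over regular rings are projective.

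\begin{lemma}\label{CM}
A right $S_\kk$-module $P$ which is flat over $C$ is flat over $S_\kk$.
\end{lemma}

\begin{proof}
The generators of $C$ form a regular sequence on the finite graded right $S_\kk$-module $S^*=\Hom_C(S_\kk,C)$. Dividing by them raises the projective dimension by $N$. As $S_\kk$ has global dimension at most $N$, the module $S^*$ is projective. Hence $P\ot_CS^*=\Hom_C(S_\kk,P)$ is flat over $S_\kk$.

The map $x\mapsto(s\mapsto xs)$ embeds $P$ in this module. It is split over $C$ by evaluation at $1$, so its cokernel $P_1$ is again flat over $C$. Repeating the construction gives $\Tor_1^{S_\kk}(P,-)=\Tor^{S_\kk}_{N+1}(P_N,-)=0$.
\end{proof}

\begin{proposition}\label{finite}
Let $\kk$ be a finite field over $\cR$, and let $i>0$.
\begin{enumerate}
\item Under {\rm(CB)}, $T_i(U)=0$ for all $S_\kk$-modules $U$.
\item Let $(q,\xi):K\to\kk$ be a point. If the inequality in {\rm(CB)} holds whenever all $\xi^{g\gamma_j}$ lie in $q^\ZZ$, then $T_i(\kk)=0$.
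\end{enumerate}
\end{proposition}

\begin{proof}
Pass to the algebraic closure, and let $\ell$ be the order of $q^2$. Suppose first that $q^{\ell^2}=1$. By Proposition \ref{frmoment}, $\tD_\kk$ is flat over $Z=\kk[\cX\times\GG_m]$. The entries of the $\Fr L_v$ act through the morphism
$$\widetilde\mu:\cX\times\GG_m\to\prod_v\Mat_{d_v},\qquad(x,z)\mapsto(z^{\ell n_v}\mu_v(x)).$$
On a fiber of $\widetilde\mu$ the value of $z^{\ell g}$ is fixed. So this fiber is a finite union of fibers of $\mu$. The source and target are smooth, of dimensions $2m+1$ and $N$. Hence $\widetilde\mu$ is flat along any fiber of dimension at most $2m+1-N$.

In case (1), $\widetilde\mu$ is flat by Proposition \ref{fibers}. So $\tD_\kk$ is flat over $C$, and Lemma \ref{CM} applies.

In case (2), the fiber over the scalar point $\xi^\ell$ is a union of fibers $\mu^{-1}(\eta)$ with $\eta^g=\xi^{\ell g}$. If $\eta^\gamma=1$, then $\xi^{g\gamma}$ is an $\ell$th root of unity, and so lies in $q^\ZZ$. By Proposition \ref{central}, $\widetilde\mu$ is flat along this fiber.

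Let $Z'\subset Z$ be the part with weights in $2\ell\Lambda$. It is central in $\tD_\kk$, it contains the image of $C$, and $Z$ is finite over it. Let $\mathfrak n$ be the kernel of $C\to\kk$, and let $\mathfrak m\subset Z'$ be a maximal ideal. If $\mathfrak m$ does not contain the image of $\mathfrak n$, then $T_i(\kk)_{\mathfrak m}=0$, because $\mathfrak n$ kills $T_i(\kk)$. Otherwise every maximal ideal of $Z$ over $\mathfrak m$ lies over $\xi^\ell$. Then $Z_{\mathfrak m}$, and hence $(\tD_\kk)_{\mathfrak m}$, is flat over $C$. Lemma \ref{CM} again gives $T_i(\kk)_{\mathfrak m}=0$.

Now suppose that $q^{\ell^2}\neq1$. Then $\ell$ is odd and $(-q)^{\ell}=1$, so it suffices to compare $q$ with $-q$. Let $b$ be the bicharacter of $\Lambda$ which equals $-1$ on pairs of basis vectors $(e_i,e_j)$ at the same vertex with $i<j$, and equals $1$ on all other pairs. It defines a monoidal autoequivalence of $\Lambda$-graded vector spaces, which takes each graded algebra to its cocycle twist. By \eqref{sigma}, it takes $\sigma_q$ to $-\sigma_{-q}$ on $W_v\ot W_v$. It fixes the flips between distinct vertices.

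Since $t$ changes sign with $q$, relations (R1) and (R2) become those for $-q$. So does (R3), up to a sign depending only on $e$ and $f$. These signs are removed by a second twist, for the grading by $(\ZZ/2)^E$ that counts letters from each edge. The second twist changes neither the edge algebras nor multiplication by elements of degree zero, and the entries of every $M^e_v$ have degree zero.

Thus twisting by $b$ takes $S_\kk$ and its right module $\tD_\kk$ to their counterparts at $-q$, and it fixes the characters $L_v\mapsto\xi_v$. Twisting preserves Tor of graded modules. Flatness of a graded module can be tested on graded modules, so both claims follow.
\end{proof}

\subsection{Passage to arbitrary parameters}

\begin{lemma}\label{lift}
Fix $i>0$.
\begin{enumerate}
\item Let $B$ be a finitely generated commutative domain over $\cR$, and $U$ a finitely generated $S_B$-module. If $T_i(U/\mathfrak mU)=0$ for a dense set of maximal ideals $\mathfrak m\subset B$, then $T_i(U\ot_B\Frac B)=0$.
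\item Let $B$ be a commutative noetherian $\cR$-algebra, and $S'$ a quotient of $S_B$. Suppose that $T_i$ vanishes on all $S'\ot_B\kk$-modules, for the residue field $\kk$ of every prime of $B$. Then it vanishes on all $S'$-modules.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Resolve $U$ by finite free $S_B$-modules $P_\bullet$. Each $T_j(U)$ is a finitely generated left $\tD_B$-module. By Lemma \ref{generic}, after localizing $B$ we may assume that $U$ and $T_0(U),\dots,T_i(U)$ are free over $B$. Then $P_\bullet/\mathfrak m$ resolves $U/\mathfrak mU$. The complex $\tD\ot_SP_\bullet$ is flat over $B$, so $T_i(U/\mathfrak mU)=T_i(U)/\mathfrak m$. Hence the free module $T_i(U)$ is zero.

(2) Otherwise, choose an ideal $\mathfrak a\subset B$ maximal among those that kill some module $U$ with $T_i(U)\neq0$. The sequences $0\to xU\to U\to U/xU\to0$ show that $\mathfrak a$ is prime. The kernel and cokernel of $U\to U\ot_B\Frac(B/\mathfrak a)$ are filtered unions of modules killed by larger ideals. The long exact sequences then give a contradiction, provided the induction is run for all degrees $j\geq i$ at once. We use (2) only in this form: the hypothesis is assumed, and the conclusion drawn, for all $i>0$ simultaneously.
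\end{proof}

For Theorem \ref{second}(2) we need a supply of non-resonant closed points. A standard Kummer argument provides them.

\begin{lemma}\label{kummer}
Let $B$ be a finitely generated domain of characteristic zero. Let $q,a_1,\dots,a_s\in B^\times$, and suppose that no $a_j$ has a positive power in $q^\ZZ$. Then, for a dense set of maximal ideals $\mathfrak m$, no $a_j$ is a power of $q$ in $B/\mathfrak m$.
\end{lemma}

\begin{proof}
After localizing, assume that $B$ is normal, with fraction field $F$. The group $\Gamma=B^\times$ is finitely generated and saturated in $F^\times$. Choose $\psi:\Gamma\to\ZZ$ with $\psi(q)=0$ and all $\psi(a_j)\neq0$. Choose a prime $r$ dividing no $\psi(a_j)$, and a primitive $r$th root of unity $\zeta$.

Since $[F(\zeta):F]$ is prime to $r$, the group $\Gamma/\Gamma^r$ embeds in $F(\zeta)^\times/F(\zeta)^{\times r}$. By Kummer theory, there is an automorphism of $F(\zeta,\Gamma^{1/r})$ over $F(\zeta)$ with $x^{1/r}\mapsto\zeta^{\psi(x)}x^{1/r}$. By Chebotarev's theorem for finitely generated rings \cite{Se}, it is a Frobenius element at a dense set of closed points. In their residue fields $q$ is an $r$th power, and no $a_j$ is.
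\end{proof}

\begin{theorem}\label{tor}
Under {\rm(CB)}, $\tD$ is flat over $S$. Under the hypothesis of Theorem \ref{second}{\rm(2)}, $T_i(U)=0$ for all $i>0$ and all $K_{\mathfrak p}$-modules $U$.
\end{theorem}

\begin{proof}
Assume (CB), and let $B$ be the quotient of $\cR$ by a prime ideal. Every finitely generated $S_{\Frac B}$-module comes from a finitely generated $S_B$-module, and the maximal ideals of $B$ have finite residue fields. By Proposition \ref{finite}(1) and Lemma \ref{lift}(1), every $T_i$ with $i>0$ vanishes on all $S_{\Frac B}$-modules. Now apply Lemma \ref{lift}(2).

For the second claim, let $B=K/\mathfrak p'$ for a prime $\mathfrak p'\subset\mathfrak p$. Consider the finitely many positive roots $\gamma\leq\dd$ such that no positive power of $\xi^\gamma$ lies in $q^\ZZ$ modulo $\mathfrak p$. The same is then true in $B$. Apply Lemma \ref{kummer} to the elements $\xi^{g\gamma}$. The resulting closed points satisfy the hypothesis of Proposition \ref{finite}(2). So $T_i(\Frac B)=0$ for all $i>0$, by Lemma \ref{lift}(1). Finally apply Lemma \ref{lift}(2), with base ring $K_{\mathfrak p}$ and $S'=K_{\mathfrak p}$.
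\end{proof}

Together with \eqref{summand}, this proves Theorem \ref{main}(1).

\section{Flatness of the quantized multiplicative quiver variety}\label{reduction}

For a comodule $P$, let $H^i(\GG_q,P)$ be the cohomology of the cobar complex $P\ot H^{\ot\bullet}$. Call $P$ \emph{acyclic} if this vanishes for $i>0$. Modules over $\cR$ or $K$ are given the trivial coaction.

\subsection{Good filtrations}

A good filtration is a filtration whose factors are dual Weyl modules $\nabla(\lambda)$. We use three facts, valid over any field and for any $q\neq0$; see \cite{PW,Do1,Do2}. The quantum $GL_n$ of \cite{Do1,Do2} is a cocycle twist of ours, and has an equivalent monoidal category of comodules.
\begin{enumerate}
\item[(a)] The $q$-Schur algebras are quasi-hereditary, with the Weyl and dual Weyl modules as standard and costandard modules.
\item[(b)] Let $\mathcal H_r$ be the Hecke algebra. The degree $r$ part $(W_v^{\ot r})^*\ot_{\mathcal H_r}W_u^{\ot r}$ of the quantum matrix algebra has a two-sided filtration with factors $\nabla(-w_0\lambda)\ot\nabla(\lambda)$.
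\item[(c)] A tensor product of modules with good filtrations has a good filtration.
\end{enumerate}
Let $S_r$ be the part of $S$ spanned by words of length $r$.

\begin{lemma}\label{acyclic}
For every $\cR$-module $U$, the comodule $\tD\ot S_{r_1}\ot\dots\ot S_{r_j}\ot U$ is acyclic. The tensor products are over $\cR$.
\end{lemma}

\begin{proof}
Let $X$ be a generating matrix of $\cD^+$ or $S$, and let $\cO(X)_r$ be the span of the words of length $r$ in its entries. By Lemma \ref{cable}(1), the entries of $X\cab r$, composed with the half twist, define an equivariant map
$$(W_v^{\ot r})^*\ot_{\mathcal H_r}W_u^{\ot r}\to\cO(X)_r.$$
It is onto by (T). Over a field both sides have the same dimension, so it is an isomorphism. By (b) and (c), any finite tensor product $P$ of the comodules $\cO(X)_r$ has a good filtration over every field.

By the PBW theorem, $\cD^+$ and $S$ are direct sums of such products $P$. Also $\cD$ is an increasing union of copies of $\cD^+$. So it suffices to show that $P\ot U$ is acyclic.

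The coalgebra $H$ is an increasing union of finite free subcoalgebras $H_j$, obtained by multiplying polynomials of bounded degree by a negative power of the determinants. The dual of $H_j$ is a finite product of tensor products of $q$-Schur algebras. For large $j$, both $P$ and the trivial module are $H_j$-comodules. The trivial module is a Weyl module, so by (a) the complex $P\ot H_j^{\ot\bullet}$ is exact in positive degrees over every field. Its terms are finite and free over $\cR$. It therefore stays exact in positive degrees after tensoring with $U$. Now take the union over $j$.
\end{proof}

\subsection{Vanishing of cohomology}

\begin{proposition}\label{vanish}
Let $U$ be a $K$-module with $T_i(U)=0$ for all $i>0$. Then $\cD\ot_SU$ is acyclic.
\end{proposition}

\begin{proof}
The normalized bar complex has terms $\tD\ot S_{>0}^{\ot i}\ot U$. It is a complex of comodules, and it computes the $T_i(U)$ because $\tD$ and $S$ are flat over $\cR$. So it resolves $\tD\ot_SU$. We replace it by a bounded resolution.

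Let $F_r$ be the subcomplex in which the middle factors have total degree at most $r$. Then $F_r/F_{r-1}=\tD\ot\overline B_r\ot U$, where $\overline B_r$ is the degree $r$ part of the reduced bar complex of $S$. This is a bounded complex of finite free $\cR$-modules. Over a field $\kk$, its homology is the degree $r$ part of $\Tor^{S_\kk}_\bullet(\kk,\kk)$, taken for the augmentation $L_v\mapsto0$.

These Tor groups vanish beyond homological degree $N$. Since $S$ is noetherian, $\cR$ has a graded resolution by finite free $S$-modules. Its first $N+1$ terms bound the internal degrees of the remaining Tor groups, independently of $\kk$. Hence $\overline B_r$ is split exact for all large $r$.

Thus, for large $r$, the bounded complex $F_r$ is a left resolution of $\tD\ot_SU$. Its terms are acyclic by Lemma \ref{acyclic}. The cokernel of an injection of acyclic comodules is acyclic, so $\tD\ot_SU$ is acyclic. By \eqref{summand}, so is $\cD\ot_SU$.
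\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(2),(3)} and Theorem \ref{second}{\rm(2)}]
Let $K'$ be $K$ or $K_{\mathfrak p}$, respectively. By Theorem \ref{tor} and \eqref{summand}, the functor $U\mapsto\cD\ot_SU$ is exact on $K'$-modules. Its values are acyclic by Proposition \ref{vanish}. So the functor
$$U\mapsto(\cD\ot_SU)^{\GG_q}$$
is exact. It also commutes with direct sums. A free presentation of $U$ now shows that the natural map
$$\cA_{K'}\ot_{K'}U\to(\cD\ot_SU)^{\GG_q}$$
is an isomorphism. This proves base change, and the exactness of the functor proves flatness. Finally, $\cA_{K_{\mathfrak p}}=\cA\ot_KK_{\mathfrak p}$, because invariants commute with localization.
\end{proof}

\section{Necessity of the flatness condition}\label{necessity}

\begin{proof}[Proof of Theorem \ref{second}{\rm(1)}]
Over $\CC[q]_{(q-1)}$ the $q$-Schur algebras are products of matrix algebras. So invariants commute with specialization to $q=1$. Let $T=\{\xi:\xi^\dd=1\}$. The hypothesis then implies that the varieties $Y_\xi=\mu^{-1}(\xi)/\!/\GG$ form a flat family over $T$. The fiber $Y_1$ is nonempty: take zero matrices on non-loops and identity matrices on loops. Therefore, for general $\xi$ in the identity component of $T$, the fiber $Y_\xi$ is nonempty and $\dim Y_1\leq\dim Y_\xi$.

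For such $\xi$, the only vectors $0<\gamma\leq\dd$ with $\xi^\gamma=1$ are multiples of $\dd/g$. If $g=1$, all modules of dimension $\dd$ are therefore simple. If $p(\dd)\geq2$, then $p(k\dd/g)=1+ck^2$ with $c\geq1$, and this is superadditive in $k\geq1$. In either case, Theorem \ref{CBS}(2) gives $\dim Y_\xi\leq2p(\dd)$.

Now choose a decomposition $\dd=\sum\gamma_i$ into positive roots that maximizes $\sum p(\gamma_i)$, and among these choose one with the most terms. Each $\gamma_i$ satisfies the hypothesis of Theorem \ref{CBS}(3) for $\xi=1$. The nonempty open set $\mu^{-1}(1)\subset\Rep(\Lambda^1,\gamma_i)$ thus contains a family of simple modules of dimension $2p(\gamma_i)$, up to isomorphism. Taking direct sums gives $\dim Y_1\geq2\sum p(\gamma_i)$. Hence $\sum p(\gamma_i)\leq p(\dd)$, which is (CB).
\end{proof}

\end{document}
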